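\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tot}[1]{\langle#1\rangle}
\newcommand{\gE}{\gamma_{\mathrm{E}}}
\newcommand{\de}{\delta_{\mathrm{e}}}

\numberwithin{equation}{section}

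\title[The Wright--Mal\'ecot formula for logistic branching random walks]{The Wright--Mal\'ecot formula and Kingman's coalescent for two-dimensional logistic branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the genealogy of a sample from the equilibrium of two-dimensional logistic branching random walks at a fixed, large density. Birkner, Depperschmidt and Schl\"uter found the limit law of the logarithm of the pair coalescence time for distant samples. We prove the Wright--Mal\'ecot formula itself, including its prefactor, with an error bound that is uniform in the mutation probability and the sampling distance. We identify the effective parameters to leading order in the density and obtain a local limit theorem for the coalescence time. We also show that, conditionally on the history of the population sizes, the genealogy of any finite, well separated sample converges to Kingman's coalescent. The proofs rest on a lace expansion for the lineages, which gives an exact version of Mal\'ecot's recursion.
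\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The Wright--Mal\'ecot formula}
Take two individuals at separation $x$ from a haploid population that is spread homogeneously over the plane and is in equilibrium. Let $\tau$ be the number of generations back to their most recent common ancestor. If each birth creates a new allele with probability $\mu$, the two carry the same allele with probability $\phi_\mu(x)=\bE_x[(1-\mu)^{2\tau}]$. The classical approximation, due to Wright \cite{Wr} and Mal\'ecot \cite{Ma}, is
\begin{equation}\label{eq:WM}
\phi_\mu(x)\approx\frac{K_0(\sqrt{2\mu}\,|x|/\sigma)}{2\pi\sigma^2\de+K_0(\sqrt{2\mu}\,\kappa/\sigma)}.
\end{equation}
Here $K_0$ is the modified Bessel function of the second kind, $\sigma^2$ is the dispersal variance, $\de$ is the population density and $\kappa$ is a local length scale.

For stepping stone models, in which the local population sizes are fixed, such asymptotics are theorems; see \cite{Sa}. When the local sizes fluctuate, \eqref{eq:WM} is expected to persist with effective values of the parameters \cite{BDE}. We prove this for a population that regulates its own density.

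\subsection{Logistic branching random walks}
We use the model of \cite{BD}. Write $|x|$ for the Euclidean norm and $B_r=[-r,r]^2\cap\Z^2$. Let $p$ be the step distribution of a symmetric, irreducible and aperiodic random walk on $\Z^2$, with covariance matrix $\Sigma_p$. Let $\lambda\ge0$ be a symmetric competition kernel with $\lambda(0)>0$. Both $p$ and $\lambda$ vanish outside $B_R$. For $m>1$ and $\zeta\in[0,\infty)^{\Z^2}$ put
\[
f(y;\zeta)=\zeta(y)\big(m-\lambda*\zeta(y)\big)^+,\qquad F(x;\zeta)=\sum_y p(x-y)f(y;\zeta).
\]
Let $\eta_n(y)$ be the number of individuals at $y$ in generation $n$. Each of them has a Poisson number of children with mean $(m-\lambda*\eta_n(y))^+$, and the children are displaced independently according to $p$. Given $\eta_n$, the numbers $\eta_{n+1}(x)$ are thus independent and Poisson with means $F(x;\eta_n)$. We describe $\lambda$ by the carrying capacity $\varrho$ and the shape $\ell$,
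\[
\varrho=\frac{m-1}{\sum_z\lambda(z)},\qquad \ell=\frac{\lambda}{\sum_z\lambda(z)}.
\]

\begin{assumption}\label{ass}
We have $m\in(1,3)$ and $\ell(0)\ge\ell_*$ for some fixed $\ell_*>\max\{1/2,m/4\}$. Moreover $\varrho\ge\varrho_*$, where $\varrho_*=\varrho_*(m,p,R,\ell_*)$ is a sufficiently large constant.
\end{assumption}

This assumption is in force throughout. We show in Section~\ref{sec:env} that the process started from the constant configuration $\varrho$ in the remote past converges to a stationary process. From now on $\eta=(\eta_n)_{n\in\Z}$ denotes this process.

Assumption~\ref{ass} covers the regime of \cite{BDS}, in which $\lambda(0)$ is small and $\sum_{z\ne0}\lambda(z)$ is small compared with $\lambda(0)$. In that regime the population, conditioned on survival, converges in law to its unique non-trivial extremal equilibrium \cite[Corollary~4]{BD}, which is therefore the law of $\eta_0$.

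\subsection{Ancestral lineages}
Given $\eta$, individuals choose their parents independently. An individual at $x$ in generation $n+1$ picks the site $y$ with probability
\begin{equation}\label{eq:q}
q(x,y;\eta_n)=p(x-y)f(y;\eta_n)/F(x;\eta_n),
\end{equation}
and then picks one of the $\eta_n(y)$ individuals there uniformly; see \cite[Appendix~D]{BDS}. A lineage is therefore a random walk in the environment given by the time reversal of $\eta$. It satisfies an annealed \cite{BCD} and a quenched \cite{BDSq} central limit theorem.

Let $\bP_x$ be the law of the ancestry of two distinct individuals sampled at $0$ and $x$ in generation $0$, conditioned on the existence of such individuals. The closest earlier result is due to Birkner, Depperschmidt and Schl\"uter \cite[Theorem~1.3]{BDS}: for $y\ne0$ and $\gamma\ge1$,
\begin{equation}\label{eq:BDS}
\lim_{N\to\infty}\bP_{Ny}(\tau>N^{2\gamma})=1/\gamma .
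\end{equation}
They deduce that $\phi_\mu(Ny)\to1-1/\gamma$ when $\mu$ is a constant multiple of $N^{-2\gamma}$. This agrees with \eqref{eq:WM}, but the limit does not see the Bessel function or any of the parameters. The prefactor, the rate of convergence, explicit conditions on $\lambda$ and larger samples are listed as open problems in \cite[Section~1.6]{BDS}.

\subsection{Identity by descent, coalescence times and larger samples}
For a positive definite matrix $\Sigma$ write $|x|_\Sigma=(x^T\Sigma^{-1}x)^{1/2}$. Let $\gE$ be Euler's constant. The error terms in \eqref{eq:main}, \eqref{eq:h}, \eqref{eq:llt} and \eqref{eq:tail} may depend on $m,p,\lambda$, but not on $x$, $\mu$ or $t$.

\begin{theorem}[Wright--Mal\'ecot formula]\label{thm:WM}
There are a positive definite matrix $\Sigma$ and a number $\cN>0$ such that, for all $x\in\Z^2\setminus\{0\}$ and $\mu\in(0,1/2]$,
\begin{equation}\label{eq:main}
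\phi_\mu(x)=\frac{K_0\big(\sqrt{2\mu}\,|x|_\Sigma\big)+O(|x|^{-2})}{\cN+\log(1/\sqrt{2\mu})}.
\end{equation}
As $\varrho\to\infty$,
\begin{equation}\label{eq:par}
\Sigma=\Sigma_p+O(\varrho^{-1/3}),\qquad \cN=2\pi\sqrt{\det\Sigma_p}\;\varrho\,\big(1+O(\varrho^{-1/3})\big).
\end{equation}
\end{theorem}

The law of $\tau$ is described by the function
\[
W(t)=\int_0^\infty\frac{e^{-tu}}{(2\cN-\log u)^2+\pi^2}\,\frac{du}{u}.
\]
As $t\to\infty$ it satisfies
\begin{equation}\label{eq:W}
W(t)=\frac1{\log t+2\cN+\gE}+O\big((\log t)^{-3}\big),\qquad -W'(t)\sim\frac1{t(\log t)^2}.
\end{equation}

\begin{theorem}[Local limit theorem for the coalescence time]\label{thm:llt}
There is a function $h\colon\Z^2\to(0,\infty)$ with
\begin{equation}\label{eq:h}
h(x)=\cN+\gE+\log(|x|_\Sigma/2)+O(|x|^{-2}),\qquad x\ne0,
\end{equation}
such that, for all $x\in\Z^2$ and all integers $t\ge1$,
\begin{align}
\bP_x(\tau=t)&=-2h(x)W'(t)+O\big((1+|x|^2)/t^2\big),\label{eq:llt}\\
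\bP_x(\tau>t)&=2h(x)W(t)+O\big((1+|x|^2)/t\big).\label{eq:tail}
\end{align}
\end{theorem}

For larger samples, let $x_1^N,\dots,x_n^N\in\Z^2$ satisfy $|x_i^N-x_j^N|=N^{1+o(1)}$ for $i\ne j$. Condition on these sites being occupied in generation $0$, and sample one individual from each. For $v\ge0$ let $\mathcal P^N(v)$ be the partition of $\{1,\dots,n\}$ according to common ancestry $\lfloor N^{2e^v}\rfloor$ generations ago.

\begin{theorem}[Quenched convergence to Kingman's coalescent]\label{thm:K}
For every $n\ge2$, the conditional law of $(\mathcal P^N(v))_{v\ge0}$ given $\eta$ converges weakly on Skorokhod space, in probability, to the law of Kingman's $n$-coalescent.
\end{theorem}

The threshold $\varrho_*$ does not depend on $n$. For $n=2$, Theorem~\ref{thm:K} is a quenched version of \eqref{eq:BDS}.

\subsection{Remarks and discussion}

\begin{remark}[Effective parameters]
If $p$ and $\lambda$ have the symmetries of the square lattice, then $\Sigma=\sigma^2I$. Given $\kappa>0$, define $\de$ by $2\pi\sigma^2\de=\cN+\gE-\log(2\sigma/\kappa)$. Since
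\begin{equation}\label{eq:K0}
K_0(v)=\log(2/v)-\gE+O\big(v^2\log(1/v)\big)\qquad(v\downarrow0),
\end{equation}
the denominators in \eqref{eq:WM} and \eqref{eq:main} differ by $O(\mu\log(1/\mu))$. Thus \eqref{eq:WM} holds in its classical form, and $\de/\varrho\to1$ as $\varrho\to\infty$ for fixed $\kappa$. For $|x|$ of order $\mu^{-1/2}$ the relative error in \eqref{eq:main} is $O(\mu)$. The parameters $\Sigma$ and $\cN$ are given by the convergent expansions \eqref{eq:Sigma} and \eqref{eq:N}.
\end{remark}

\begin{remark}[Comparison with \eqref{eq:BDS}]
For $\gamma>1$, Theorem~\ref{thm:llt} gives
\[
\bP_{Ny}(\tau>N^{2\gamma})=\frac{2\log N+2\cN+2\gE+2\log(|y|_\Sigma/2)}{2\gamma\log N+2\cN+\gE}+O\big((\log N)^{-2}\big).
\]
This implies \eqref{eq:BDS}, the case $\gamma=1$ following by monotonicity. It also shows that the convergence in \eqref{eq:BDS} is in general only logarithmic. Theorem~\ref{thm:llt} covers samples at a fixed distance as well. For hitting times of ordinary random walks, expansions of this kind are due to Uchiyama \cite{Uc}.
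\end{remark}

\begin{remark}[Diffusive clustering]
Give the individuals of generation $-t$ independent neutral types, equal to $1$ with probability $u$. Sample $n$ individuals in generation $0$ at mutual distances $t^{\alpha/2+o(1)}$, where $0<\alpha\le1$. By Theorem~\ref{thm:K} and moment duality, the probability that all have type $1$ tends to the $n$-th moment of the Wright--Fisher diffusion started from $u$, at time $\log(1/\alpha)$. This is the diffusive clustering found by Cox and Griffeath \cite{CG} for the voter model, and suggested for the present model in \cite[Section~1.6]{BDS}.
\end{remark}

\begin{remark}[The shape of the competition kernel]
For $m\le2$, Assumption~\ref{ass} asks only that competition within a site exceed the total competition from other sites. Some such condition is natural. Suppose that $\ell(0)<1/2$, that the rest of $\ell$ sits on the nearest neighbours, and that $p(0)$ is close to $1$. Then the constant state $\varrho$ is linearly unstable under $F$, with the chessboard pattern as an unstable mode.
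\end{remark}

\begin{remark}[Related work and methods]
A Wright--Mal\'ecot formula for a scaling limit of the spatial $\Lambda$-Fleming--Viot process is proved in \cite{Fo}, and lineages in locally regulated populations are studied in high density limits in \cite{EK}. Here $\varrho$ is fixed, so the fluctuations of the local sizes persist.

The comparison with oriented percolation in Section~\ref{sec:env} follows \cite{BD,BCD}. We do not use the regeneration construction of \cite{BCD,BDSq,BDS}. In its place we use the laces of Brydges and Spencer \cite{BS}, applied to the dependence of each step on the past of the population. Other expansions for walks in mixing environments and for self-interacting walks appear in \cite{BK,HH}. The Laplace transform argument in Lemma~\ref{lem:pairs} adapts an idea of \cite{CG}.
\end{remark}

\subsection{Outlook}
Like \eqref{eq:BDS}, our results need a high density, and we give no numerical value for $\varrho_*$. We do not treat all parameters for which the population survives, in particular not $m\ge3$. Theorems~\ref{thm:WM} and~\ref{thm:llt} are averaged over $\eta$, and it would be interesting to have quenched versions of the same precision. We expect the errors in \eqref{eq:par} to be of relative order $1/\varrho$.

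\subsection{Outline}
Section~\ref{sec:env} shows that the population forgets its initial state exponentially fast. Section~\ref{sec:lace} turns this into a renewal equation, with signed weights, for up to four lineages. Theorems~\ref{thm:WM} and~\ref{thm:llt} are proved in Section~\ref{sec:pair}, and Theorem~\ref{thm:K} in Section~\ref{sec:K}. Two deterministic lemmas are proved in the appendices.

Unless we say otherwise, the constants $c,C$ and those implicit in $O(\cdot)$ depend only on $m,p,R,\ell_*$. We increase $\varrho_*$ finitely many times, and we put $\varepsilon=\varrho^{-1/3}$.

\section{Coupling properties of the population}\label{sec:env}

We count time backwards. Let $U_{k,x}$, for $k\in\Z$ and $x\in\Z^2$, be independent Poisson processes of rate one, and call $(U_{k,x})_x$ \emph{layer $k$}. The population started in generation $-t$ is defined by
\[
\xi^t_t\equiv\varrho,\qquad \xi^t_{k-1}(x)=U_{k,x}\big(F(x;\xi^t_k)\big)\quad(k\le t).
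\]
Thus $\xi^t_k$ is a function of the layers $k+1,\dots,t$.

\subsection{The deterministic dynamics}
Put
\[
\Phi(u)(x)=\frac{F(x;\varrho u)}{\varrho}=\sum_yp(x-y)\,u(y)\big(m-(m-1)\,\ell*u(y)\big)^+ .
\]
This depends only on the values of $u$ on $x+B_{2R}$. We have $\Phi(1)=1$ and $0\le\Phi\le M$, where $M=m^2/(4(m-1)\ell(0))$. The map $\Phi$ is globally Lipschitz, because $u(y)$ is bounded wherever the $y$-th summand is positive. At $u\equiv1$ the absolute values of the partial derivatives of $\Phi(u)(x)$ sum to at most
\begin{equation}\label{eq:contr}
|1-(m-1)\ell(0)|+(m-1)(1-\ell(0))<1 ,
\end{equation}
where we used $\ell(0)>1/2$ and $m<3$. Hence there are $\delta_0\in(0,1/2)$, $\Lambda\ge1$ and a positive kernel $J$ on $B_{2R}$, of total mass $\theta_0<1$, such that
\begin{equation}\label{eq:lip}
|\Phi(u)(x)-\Phi(u')(x)|\le\Lambda\sum_yJ(y-x)\,|u(y)-u'(y)|
\end{equation}
for all $u,u'\ge0$, and such that $\Lambda$ can be replaced by $1$ if $u$ and $u'$ are within $\delta_0$ of $1$ on $x+B_{2R}$. The next lemma is proved in Appendix~\ref{app:det}.

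\begin{lemma}\label{lem:det}
For every $\delta\in(0,\delta_0]$ there is $T\ge1$ with the following property. If $u\ge0$ and $|u-1|\le\delta$ on $B_{2R}$, then $|\Phi^T(u)-1|\le\delta/2$ on $B_{2R+1}$.
\end{lemma}

\subsection{Loss of memory}

\begin{proposition}\label{prop:env}
Let $\theta=(1+\theta_0)/2$ and $\delta\in(0,\delta_0]$. The following holds for all large $\varrho$.
\begin{enumerate}[\rm(a)]
\item There is a random set $\cD\subset\Z^2\times\Z$ such that $(x,k)\notin\cD$ implies $|\xi^t_k/\varrho-1|\le\delta$ on $x+B_{2R}$ for all $t\ge k$. For some $c=c(\delta)>0$ and every finite set $V$ of points with distinct time coordinates, $\bP(V\subset\cD)\le e^{-c\varrho|V|}$.
\item $\bP\big(\xi^t_k(x)\ne\xi^{t+1}_k(x)\big)\le C\varrho\,\theta^{t-k}$ for $t\ge k$.
\item $\norm{\xi^t_k(x)/\varrho-1}_{L^3}\le C\varrho^{-1/2}$ for $t\ge k$.
\end{enumerate}
\end{proposition}

\begin{proof}
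(a) Take $T$ from Lemma~\ref{lem:det} and a small $\iota>0$. Call $(x,k)$ \emph{calm} if $|U_{k,x}(v)-v|\le\iota\varrho$ for all $v\le M\varrho$. This fails with probability at most $e^{-c\varrho}$. Call $(x,k)$ \emph{open} if all $(y,j)$ with $y\in x+B_{2R(T+1)}$ and $k<j\le k+T$ are calm, and \emph{closed} otherwise. If $\iota$ is small enough, \eqref{eq:lip} shows that at an open point
\[
|\xi^t_k/\varrho-\Phi^{j-k}(\xi^t_j/\varrho)|\le\delta/2\quad\text{on }x+B_{2R},\qquad j=\min\{t,k+T\}.
\]
An open path is a sequence of open points $(x_i,k+iT)$ with $x_{i+1}-x_i\in\{0,e_1\}$. Let $\cD$ be the set of points at which no infinite open path starts. If $(x,k)\notin\cD$, follow such a path from time $t$ down to time $k$. Using $\Phi(1)=1$ on the first stretch and Lemma~\ref{lem:det} on the others gives the first claim.

Let $H(x,k)$ be the least $n\ge1$ such that no open path with $n$ points starts at $(x,k)$. Then $\cD=\{H<\infty\}$, and the event $\{H(x,k)=n\}$ depends only on the layers $k+1,\dots,k+nT$. We bound its probability by the usual contour argument. Identify $(i,j)\in\Z_+^2$ with $(x+ie_1,k+(i+j)T)$. Consider the sites reached from the origin by oriented paths whose sites, except possibly the last, are open, and take the union of the unit squares centred at them. If $H=n$, the outer boundary of this union is a circuit of some length $l\ge n$ through a fixed edge. Half of its edges are upper or right sides of squares of closed sites. So the circuit determines at least $l/4$ closed sites, and a fixed fraction of these have independent states. There are at most $3^l$ circuits of length $l$, whence $\bP(H=n)\le e^{-c\varrho n}$.

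We now argue as in \cite[Lemma~2.11]{BCD}. Suppose that $V\subset\cD$. Take the point $(x,k)\in V$ with the smallest time, put $n_1=H(x,k)$, and discard the at most $n_1T$ points of $V$ with time below $k+n_1T$. Repeat this until $V$ is exhausted. The resulting $n_1,n_2,\dots$ have sum at least $|V|/T$, and for given values the corresponding events involve disjoint layers. Hence $\bP(V\subset\cD)\le\sum_{n\ge|V|/T}2^ne^{-c\varrho n}$, which proves (a).

(b) We use (a) with $\delta=\delta_0$, and may assume that $t>k$. Put $D_j(x)=|\xi^t_j(x)-\xi^{t+1}_j(x)|$. For $j\le t$, the number $D_{j-1}(x)$ counts the points of $U_{j,x}$ in an interval $I_{j,x}$ that is determined by the layers above $j$. By \eqref{eq:lip},
\[
|I_{j,x}|\le\Lambda^{\one\{(x,j)\in\cD\}}\sum_yJ(y-x)D_j(y).
\]
Define $\cD^{(j)}\supset\cD$ like $\cD$, but with the tolerance $\iota\varrho$ lowered to $\iota\varrho-1$ in all layers up to $j$. If one point is added to $U_{j,x}$, the new set $\cD^{(j-1)}$ is contained in the old set $\cD^{(j)}$. Mecke's formula \cite[Theorem~4.1]{LP} states that $\bE\sum_{v\in U}g(v,U)=\int\bE\,g(v,U+\delta_v)\,dv$ for a rate one Poisson process $U$ and $g\ge0$. It therefore gives, for every increasing set function $\Theta\ge0$,
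\[
\bE\big[D_{j-1}(x)\,\Theta(\cD^{(j-1)})\big]\le\sum_yJ(y-x)\,\bE\big[D_j(y)\,\Lambda^{\one\{(x,j)\in\cD^{(j)}\}}\,\Theta(\cD^{(j)})\big].
\]
Iterating this from $j=k+1$ to $j=t$, we get
\[
\bE D_k(x_k)\le\sum_{x_{k+1},\dots,x_t}\ \prod_{j=k+1}^tJ(x_j-x_{j-1})\ \bE\Big[D_t(x_t)\prod_{j=k+1}^t\Lambda^{\one\{(x_{j-1},j)\in\cD^{(t)}\}}\Big].
\]
We have $\bE D_t(x_t)^2=\varrho$, and the probability bound in (a) also holds for $\cD^{(t)}$. By Cauchy--Schwarz, the right-hand side is at most $\sqrt\varrho\,\theta_0^{t-k}(1+\Lambda^2e^{-c\varrho})^{(t-k)/2}$. This proves (b), since $D_k$ is integer valued.

(c) Let $b_j=\sup_x\norm{\xi^t_j(x)/\varrho-1}_{L^3}$, so that $b_t=0$. The Poisson fluctuation in one generation contributes $O(\varrho^{-1/2})$. By \eqref{eq:lip} and (a), $b_{j-1}\le C\varrho^{-1/2}+\theta_0b_j+Ce^{-c\varrho}$, and (c) follows.
\end{proof}

By (b) and the Borel--Cantelli lemma, $\xi^t_k(x)$ is almost surely constant for large $t$. We denote the limit by $\xi_k(x)$ and put $\eta_{-k}=\xi_k$. This is the stationary process of the introduction.

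\section{A renewal expansion for ancestral lineages}\label{sec:lace}

\subsection{Walks, collisions and paths}
It is convenient to use walks that do not merge. Given $\eta$, they move independently. In step $k$ a walk at $x$ picks a site $y$ with probability $q(x,y;\xi_k)$, and then a uniform label in $\{1,\dots,\xi_k(y)\vee1\}$. We put $q(x,y;\zeta)=p(x-y)$ if $F(x;\zeta)=0$. Two walks \emph{collide} if they pick the same site and the same label. The true lineages are obtained by letting each group of merged lineages follow the walk of its smallest member. In particular $\tau$ is the first collision time of two walks. Let $\bP^*$ be the law of the walks averaged over $\eta$, with no conditioning on the starting sites being occupied.

A \emph{step} of at most four walks consists of their jumps $x_i\to y_i$, with $p(x_i-y_i)>0$, and of their partition into colliding groups. In the configuration $\zeta$ it has probability
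\[
Q(\zeta)=\prod_iq(x_i,y_i;\zeta)\prod_y\frac{(\zeta(y)\vee1)_{b_y}}{(\zeta(y)\vee1)^{n_y}},
\]
where $n_y$ walks arrive at $y$ in $b_y$ groups and $(\cdot)_b$ is the falling factorial. This formula also defines a probability distribution on steps for $\zeta\equiv\varrho$, which we denote by $Q_0$. The \emph{factor} of the step is $Y=Q/Q_0$. It has the following properties.
\begin{enumerate}[(Y1)]
\item $Y(\zeta)$ depends only on $\zeta$ on at most four boxes $x_i+B_{2R}$.
\item $0\le Y\le C\varrho^3$.
\item If $|\zeta/\varrho-1|\le\delta\le\delta_0$ on these boxes, then $|Y(\zeta)-1|\le C\delta$.
\end{enumerate}
We call any function with these properties \emph{admissible}. The indicator that two distinct individuals can be sampled at two given sites is admissible too.

A \emph{path} $\omega$ is a sequence of consecutive steps. Its length is $|\omega|$, and $Q_0(\omega)$ is the product of the values of $Q_0$. Let $\bP^{[b]}$ be the averaged law of the first $b$ steps in the environment $\xi^b$.

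\subsection{The lace expansion}
For admissible $Y_1,Y_2,\dots$ and $0\le i\le j$ put
\[
w(i,j)=\bE\prod_{k=i+1}^jY_k(\xi^j_k),
\]
and define $\pi(i,j)$ for $i<j$ recursively by
\begin{equation}\label{eq:pi}
w(i,j)=\sum_{l=i+1}^j\pi(i,l)\,w(l,j).
\end{equation}
Equivalently, $w(i,j)$ is the sum, over all subdivisions of $(i,j]$ into intervals, of the product of the values of $\pi$ on these intervals.

\begin{lemma}\label{lem:lace}
We have $\pi(i,i+1)=1$. There is $\nu>0$, not depending on $\varrho$ or on the $Y_k$, such that $|\pi(i,j)|\le C\varepsilon e^{-\nu(j-i)}$ for $j\ge i+2$.
\end{lemma}

\begin{proof}
The first claim holds because $Y_k(\xi^k_k)=1$. Put $\Delta^k_k=1$, and $\Delta_k^t=Y_k(\xi^t_k)-Y_k(\xi^{t-1}_k)$ for $t>k$. Then $\Delta^t_k$ depends only on the layers in $(k,t]$.

\emph{Step 1: moment bounds.}
Let $t>k$. Parts (a) and (c) of Proposition~\ref{prop:env} give $\norm{\Delta^t_k}_{L^3}\le C\varrho^{-1/2}$, and part (b) gives $\norm{\Delta^t_k}_{L^3}\le C\varrho^4\theta^{(t-k)/3}$. The geometric mean of these bounds with weights $26/27$ and $1/27$ is
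\begin{equation}\label{eq:Delta}
\norm{\Delta^t_k}_{L^3}\le C\varepsilon e^{-4\nu(t-k)},\qquad\text{where }e^{-4\nu}=\theta^{1/81}.
\end{equation}
Next, let $x_{k,r}$ be the centres of the boxes of $Y_k$. For all $t\ge k$,
\[
Y_k(\xi^t_k)^3\le(1+C\delta)\Big(1+C\varrho^9\sum_r\one\{(x_{k,r},k)\in\cD\}\Big).
\]
We multiply out and apply Proposition~\ref{prop:env}(a), choosing first $\delta$ small and then $\varrho$ large. This shows that, for any finite set $S$ of indices and any $t_k\ge k$,
\begin{equation}\label{eq:prod}
\Big\lVert\prod_{k\in S}Y_k(\xi^{t_k}_k)\Big\rVert_{L^3}\le\big((1+C\delta)(1+C\varrho^9e^{-c\varrho})\big)^{|S|/3}\le e^{\nu|S|}.
\end{equation}

\emph{Step 2: laces.}
By telescoping, $w(i,j)=\sum\bE\prod_{k=i+1}^j\Delta^{t_k}_k$, where the sum is over all assignments $(t_k)$ with $k\le t_k\le j$. Call $l\in(i,j]$ a \emph{cut} if $t_k\le l$ for all $k\in(i,l]$. The terms before and after a cut use disjoint layers, so the expectation factorises there. Decomposing at the first cut and comparing with \eqref{eq:pi} shows that $\pi(i,j)$ is the sum over the assignments whose only cut is $j$.

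Let $j\ge i+2$. Given such an assignment, put $e_{-1}=i$, $e_0=i+1$ and
\[
e_l=\max\{t_k:k\le e_{l-1}\},\qquad s_l=\min\{k:t_k=e_l\},
\]
until $e_n=j$. The $e_l$ increase strictly, and $e_{l-2}<s_l\le e_{l-1}$. We call $(s_l,e_l)_{l\le n}$ the \emph{lace} of the assignment. The assignments with a given lace are exactly those that satisfy $t_{s_l}=e_l$ for all $l$ and
\[
t_k\le e_l-1\ \text{ for }e_{l-2}<k<s_l,\qquad t_k\le e_l\ \text{ for }s_l<k\le e_{l-1},\qquad t_k\le j\ \text{ for }k>e_{n-1}.
\]
Each constraint involves a single $k$. So for $k\notin\{s_1,\dots,s_n\}$ the sum over $t_k$ telescopes back to a term $Y_k(\xi^t_k)$.

\emph{Step 3: summation.}
Since $s_{l+2}>e_l$, the variables $\Delta^{e_l}_{s_l}$ with $l$ odd are independent, and so are those with $l$ even. Apply H\"older's inequality to the odd terms, the even terms and the remaining ones. By \eqref{eq:Delta} and \eqref{eq:prod}, a lace with lengths $r_l=e_l-s_l$ contributes at most $e^{\nu(j-i)}\prod_lC\varepsilon e^{-4\nu r_l}$. We have $\sum_lr_l\ge j-i-1$. Since $s_1=i+1$ and $s_{l+1}\in(s_l,e_l]$, there are at most $\prod_lr_l$ laces with given lengths. Therefore
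\[
|\pi(i,j)|\le e^{2\nu}e^{-\nu(j-i)}\sum_{n\ge1}\Big(C\varepsilon\sum_{r\ge1}re^{-2\nu r}\Big)^n\le C\varepsilon e^{-\nu(j-i)}.\qedhere
\]
\end{proof}

\subsection{Renewal identities}
For a path $\omega$ of length $b$, compute $w$ and $\pi$ from the factors of its steps and put $\Pi(\omega)=Q_0(\omega)\pi(0,b)$. Since $\bP^{[b]}(\omega)=Q_0(\omega)w(0,b)$, equation \eqref{eq:pi} and stationarity of the layers give
\begin{equation}\label{eq:finite}
\bP^{[b]}(\omega)=\sum_{\omega=\omega'\omega'',\ |\omega'|\ge1}\Pi(\omega')\,\bP^{[b-|\omega'|]}(\omega'').
\end{equation}
The weights $\Pi$ have three properties.
\begin{enumerate}[(P1)]
\item $\Pi(\omega)=Q_0(\omega)$ if $|\omega|=1$, and $|\Pi(\omega)|\le C\varepsilon e^{-\nu|\omega|}Q_0(\omega)$ otherwise.
\item For given starting sites, $\sum_{|\omega|=b}\Pi(\omega)=\one\{b=1\}$.
\item If the starting sites are at mutual distances greater than $12R|\omega|$, then there is no collision and $\Pi(\omega)$ depends only on the increments of the walks. We call this value the \emph{distant version} of $\Pi$.
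\end{enumerate}
Here (P1) is Lemma~\ref{lem:lace}, and (P2) follows by induction on summing \eqref{eq:finite}. In (P3), different walks involve disjoint sets of Poisson processes. So every $w(i,j)$ is the product of the corresponding quantities for the single walks.

Let $\Psi$ be a bounded measurable function of an infinite path of at most four walks with given starting sites. Let $\mathcal E_\omega(\Psi)$ be its expectation when the path begins with $\omega$ and continues from the end of $\omega$ according to $\bP^*$.

\begin{proposition}\label{prop:ren}
\begin{enumerate}[\rm(a)]
\item $\bE^*\Psi=\sum_{|\omega|\ge1}\Pi(\omega)\,\mathcal E_\omega(\Psi)$.
\item Let $Y_1,\dots,Y_t$ be admissible, and let the walks start in generation $-t$. Then $w(0,t-1)>0$ and
\[
\bE\Big[\Psi\prod_{k=1}^tY_k(\xi_k)\Big]=w(0,t-1)\sum_{|\omega|\ge0}\Xi(\omega)\,\mathcal E_\omega(\Psi).
\]
Uniformly in $t$ and in the $Y_k$, we have $\Xi(\emptyset)=1+O(\varepsilon)$ and $|\Xi(\omega)|\le C\varepsilon e^{-\nu|\omega|}Q_0(\omega)$ for $|\omega|\ge1$.
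\end{enumerate}
\end{proposition}

\begin{proof}
Both sides define finite signed measures, so we may assume that $\Psi$ depends on finitely many steps. For (a), let $b\to\infty$ in \eqref{eq:finite}, using Proposition~\ref{prop:env}(b), (P1) and dominated convergence.

For (b), we have $w(0,j)=\sum_{i<j}w(0,i)\pi(i,j)$. Suppose that $w(0,i)\ge e^{-\nu/2}w(0,i-1)>0$ for $1\le i<j$. Then Lemma~\ref{lem:lace} gives $w(0,j)/w(0,j-1)=1+O(\varepsilon)$, so the inequality holds for $j$ too. Hence $0<w(0,i)\le e^{\nu(t-1-i)/2}w(0,t-1)$ for all $i<t$.

Now continue $Y_1,\dots,Y_t$ by the factors of a path. Splitting a subdivision at the interval that contains $t$ gives
\[
w(0,n)=\sum_{i<t\le l\le n}w(0,i)\,\pi(i,l)\,w(l,n).
\]
Multiply by $Q_0\Psi$, sum over the paths and let $n\to\infty$. This yields the identity with
\[
\Xi(\omega)=Q_0(\omega)\sum_{i<t}\frac{w(0,i)}{w(0,t-1)}\,\pi(i,t+|\omega|).
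\]
The bounds follow from Lemma~\ref{lem:lace}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:WM} and~\ref{thm:llt}}\label{sec:pair}

\subsection{An exact version of Mal\'ecot's recursion}
We consider two walks and record only their difference. Fix $\nu_0\in(0,1/2)$, small compared with $\nu/R$, and put
\[
\tot g=\sum_xg(x),\qquad\norm g=\sum_xe^{\nu_0|x|}|g(x)|,\qquad\hat g(k)=\sum_xe^{-ik\cdot x}g(x).
\]
All estimates below are uniform for $z$ in the domain
\[
\bD=\{z\in\C:\ |z|<1+\nu_0,\ z\ne1,\ |\arg(1-z)|<3\pi/4\},
\]
which contains the open unit disc. We write $s=1-z$ and $L=\log(2+1/|s|)$.

Let $\Gamma_b(x,y)$ be the sum of $\Pi(\omega)$ over the collision-free paths of length $b$ that lead from difference $x$ to difference $y$. Let $\Gamma^0_b(y-x)$ be its distant version. Then $\Gamma^0_1=p*p$, and $\tot{\Gamma^0_b}=0$ for $b\ge2$. Exchanging the two walks shows that all kernels in this section are invariant under $x\mapsto-x$. Put $\Gamma(z)=\sum_bz^b\Gamma_b$ and $\Gamma^0(z)=\sum_bz^b\Gamma^0_b$. By (P1) and (P3), the difference $V_z=\Gamma(z)-\Gamma^0(z)$ satisfies
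\begin{equation}\label{eq:V}
\sum_{x,y}e^{\nu_0(|x|+|y|)}\big(|V_z(x,y)|+|\partial_zV_z(x,y)|\big)\le C\varepsilon .
\end{equation}

With sums over the paths from $x$ that contain a collision, put
\[
d_z(x)=\sum_\omega\Pi(\omega)z^{\tau(\omega)},\qquad r_z(x)=\sum_\omega\Pi(\omega)z^{|\omega|}.
\]
By (P2), $V_z\one=-r_z$. Under $Q_0$, a collision within $b$ steps has probability at most $b/\varrho$ and requires $x\in B_{2Rb}$. Hence
\begin{equation}\label{eq:r}
\norm{r_z-z\,p*p/\varrho}\le C\varepsilon/\varrho,\qquad\norm{r_z-r_1}+\norm{d_z-r_z}\le C|s|/\varrho .
\end{equation}
For $|z|<1$ let $\varphi^*_z(x)=\bE^*_x[z^\tau]$. Proposition~\ref{prop:ren}(a) gives $\varphi^*_z=\Gamma(z)\varphi^*_z+d_z$, that is,
\begin{equation}\label{eq:rec}
\big(I-\Gamma^0(z)\big)\varphi^*_z=\chi_z,\qquad\text{where }\chi_z=V_z\varphi^*_z+d_z .
\end{equation}

Define
\begin{equation}\label{eq:Sigma}
\Sigma=\frac12\sum_{b\ge1}\sum_xxx^T\,\Gamma^0_b(x),\qquad\sigma^2=\sqrt{\det\Sigma}.
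\end{equation}
By (P1), $\Sigma=\Sigma_p+O(\varepsilon)$. With integrals over $[-\pi,\pi]^2$, put
\[
A_z(k)=1-\sum_bz^b\hat\Gamma^0_b(k),\qquad G_z(x)=\int\frac{\cos(k\cdot x)}{A_z(k)}\frac{dk}{(2\pi)^2},\qquad a_z(x)=\int\frac{1-\cos(k\cdot x)}{A_z(k)}\frac{dk}{(2\pi)^2}.
\]
The next lemma collects the estimates on this Green function. It is proved in Appendix~\ref{app:green}.

\begin{lemma}\label{lem:green}
\begin{enumerate}[\rm(a)]
\item $|A_z(k)|\ge c(|s|+|k|^2)$, $A_1(k)\ge c|k|^2$ and $|G_z(x)|\le CL$.
\item $|a_z(x)|\le C|x|^2$ and $|a_z(x)-a_1(x)|\le C|x|^2|s|L$.
\item $2\pi\sigma^2G_z(0)=\frac12\log(1/s)+g_0+O(|s|L)$ for a real constant $g_0=O(1)$.
\item If $z\in(0,1)$, $g$ is even and $x\ne0$, then
\[
G_z*g(x)=\frac{\tot g}{2\pi\sigma^2}K_0\big(\sqrt s\,|x|_\Sigma\big)+O\big(\norm g\,|x|^{-2}\big).
\]
\end{enumerate}
\end{lemma}

\subsection{Solving the recursion}
Let $T_zg=V_z(a_z*g)$. By \eqref{eq:V} and Lemma~\ref{lem:green}(b), the operator norms satisfy $\norm{T_z}\le C\varepsilon\le1/2$ and $\norm{T_z-T_1}\le C|s|L$. We may therefore define
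\[
\chi^0_z=(I+T_z)^{-1}r_z,\quad\beta_z=\tot{\chi^0_z},\qquad\chi^1_z=(I+T_z)^{-1}(d_z-r_z),\quad\tilde\beta_z=\tot{\chi^1_z}.
\]
By \eqref{eq:r},
\begin{equation}\label{eq:beta}
\varrho\beta_z=z+O(\varepsilon),\quad\norm{\chi^0_z}\le C/\varrho,\quad\norm{\chi^0_z-\chi^0_1}\le C|s|L/\varrho,\quad\norm{\chi^1_z}\le C|s|/\varrho .
\end{equation}
Put $\bar\chi=\chi^0_1/\beta_1$ and
\begin{equation}\label{eq:N}
\cN=\frac{2\pi\sigma^2}{\beta_1}+g_0,\qquad\cL=\cN+\frac12\log\frac1s,\qquad h^*=2\pi\sigma^2\Big(\frac1{\beta_1}+a_1*\bar\chi\Big).
\end{equation}
Then \eqref{eq:par} follows from \eqref{eq:Sigma} and \eqref{eq:beta}.

The function $\bar\chi$ is even, with $\tot{\bar\chi}=1$ and $\norm{\bar\chi}\le C$. So its Fourier transform is $1+O(|k|^2)$, and $a_1*\bar\chi=a_1+O(1)$. Moreover $a_1\ge0$ and $a_1(y)\le2a_1(x)+2a_1(y-x)$. Since $1/\beta_1$ is large, we conclude that
\begin{equation}\label{eq:hpos}
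0<h^*(y)\le C\big(1+|x-y|^2\big)h^*(x)\qquad\text{for all }x,y .
\end{equation}

\begin{proposition}\label{prop:solve}
The functions $\varphi^*_z$ and $\chi_z$ extend analytically to $\bD$, and $\varphi^*_z=G_z*\chi_z$. With constants that may depend on $\varrho$,
\[
\norm{\chi_z}\le\frac CL,\qquad\tot{\chi_z}=\frac{2\pi\sigma^2}{\cL}\big(1+O(|s|)\big),\qquad1-\varphi^*_z(x)=\frac{h^*(x)}{\cL}+O\big(|s|(1+|x|^2)\big).
\]
\end{proposition}

\begin{proof}
Let $|z|<1$. As $A_z$ is smooth and has no zeros, $G_z$ is summable. Since $\varphi^*_z$ is bounded, \eqref{eq:rec} gives $\varphi^*_z=G_z*\chi_z$. Equivalently,
\begin{equation}\label{eq:psi}
1-\varphi^*_z=\alpha_z+a_z*\chi_z,\qquad\text{where }\alpha_z=1-G_z(0)\tot{\chi_z}.
\end{equation}
Inserting this into the definition of $\chi_z$ yields $\chi_z=\alpha_zr_z+(d_z-r_z)-T_z\chi_z$. Hence $\chi_z=\alpha_z\chi^0_z+\chi^1_z$, and solving for $\alpha_z$ gives
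\begin{equation}\label{eq:alpha}
\alpha_z=\frac{1-\tilde\beta_zG_z(0)}{1+\beta_zG_z(0)},\qquad\tot{\chi_z}=\frac{\beta_z+\tilde\beta_z}{1+\beta_zG_z(0)},
\end{equation}
provided that the denominator is not zero.

The denominator has modulus at least $1/2$ on all of $\bD$. Indeed, $|\beta_zG_z(0)|\le CL/\varrho$, which settles the case $L\le\varrho/(2C)$. Otherwise $|s|$ is very small. Then $\beta_z$ and $G_z(0)$ both have arguments close to $0$, by \eqref{eq:beta} and Lemma~\ref{lem:green}(c), so their product has positive real part. Thus \eqref{eq:psi} and \eqref{eq:alpha} provide the analytic extension.

Now let the constants depend on $\varrho$. Then $|\cL|$ is comparable to $L$, and the estimates are immediate when $|s|$ is bounded below. For small $|s|$ we have $1/\beta_z=1/\beta_1+O(|s|L)$, and so
\[
2\pi\sigma^2\big(1/\beta_z+G_z(0)\big)=\cL+O(|s|L)=\cL\big(1+O(|s|)\big).
\]
With \eqref{eq:alpha} and \eqref{eq:beta}, this gives the formula for $\tot{\chi_z}$, as well as
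\[
\alpha_z=\frac{2\pi\sigma^2}{\beta_1\cL}+O(|s|),\qquad\Big\lVert\chi_z-\frac{2\pi\sigma^2}{\cL}\bar\chi\Big\rVert=O(|s|).
\]
In particular $\norm{\chi_z}\le C/L$. The last claim follows from \eqref{eq:psi} and Lemma~\ref{lem:green}(b).
\end{proof}

\subsection{The effect of sampling}
Let $\varphi_z(x)=\bE_x[z^\tau]$, and let $Z(x)$ be the probability that the sample can be taken. We apply Proposition~\ref{prop:ren}(b), shifted by one generation, with $t=1$ and with $Y_1$ the indicator of this event. It gives
\begin{equation}\label{eq:S}
Z\varphi_z=S_z\varphi^*_z+e_z,\qquad Z=S_1\one+e_1 .
\end{equation}
Here $S_z(x,y)$ is the sum of $\Xi(\omega)z^{|\omega|}$ over the collision-free paths from $x$ to $y$, and $e_z(x)$ is the sum of $\Xi(\omega)z^{\tau(\omega)}$ over the paths from $x$ with a collision. These are analytic on $\bD$, and
\begin{equation}\label{eq:Sb}
\sup_x\sum_ye^{\nu_0|y-x|}\big(|S_z(x,y)-\one\{x=y\}|+|\partial_zS_z(x,y)|\big)+\norm{e_z}+\norm{\partial_ze_z}\le C\varepsilon .
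\end{equation}
The argument for (P3) applies to $\Xi$, with $|\omega|+1$ in place of $|\omega|$. So $S_z$ has an even distant version $S^0_z(y-x)$, and $S_z-S^0_z$ satisfies \eqref{eq:V}. Put $Z^0=\tot{S^0_1}$. Then $Z$ and $Z^0$ are $1+O(\varepsilon)$, and $Z(x)-Z^0=O(e^{-\nu_0|x|})$.

Define $h=S_1h^*/Z$. By \eqref{eq:hpos} and \eqref{eq:Sb}, $h=h^*(1+O(\varepsilon))>0$. For the rest of this section the constants may depend on $\varrho$. From \eqref{eq:S} we get
\begin{equation}\label{eq:S2}
Z(1-\varphi_z)=S_z(1-\varphi^*_z)+(S_1-S_z)\one+e_1-e_z ,
\end{equation}
so Proposition~\ref{prop:solve} yields
\begin{equation}\label{eq:sing}
1-\varphi_z(x)=\frac{h(x)}{\cL}+O\big(|s|(1+|x|^2)\big),\qquad z\in\bD .
\end{equation}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:WM}]
Let $z=(1-\mu)^2$, so that $\phi_\mu=\varphi_z$ and $s=2\mu-\mu^2$. Put $\tilde\varphi=S^0_z*\varphi^*_z/Z^0$. Then
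\[
Z^0(1-\tilde\varphi)=S^0_z*(1-\varphi^*_z)+\tot{S^0_1-S^0_z}.
\]
Subtract this from \eqref{eq:S2}, and use that $1-\varphi^*_z(y)$ and $1-\varphi_z(y)$ are $O((1+|y|^2)/L)$. This gives
\[
|\varphi_z(x)-\tilde\varphi(x)|\le C(1+|x|^2)e^{-\nu_0|x|}/L .
\]
Next, $\tilde\varphi=G_z*g$ for the even function $g=S^0_z*\chi_z/Z^0$. By Proposition~\ref{prop:solve}, $\norm g\le C/L$ and $\tot g=2\pi\sigma^2(1+O(s))/\cL$. Lemma~\ref{lem:green}(d) now gives
\[
\cL\,\varphi_z(x)=\big(1+O(s)\big)K_0\big(\sqrt s\,|x|_\Sigma\big)+O(|x|^{-2}).
\]
The functions $v^2K_0(v)$ and $v^3K_0'(v)$ are bounded on $(0,\infty)$. Hence dropping the factor $1+O(s)$, and replacing $s$ by $2\mu$ in $K_0$ and in $\cL$, each cost $O(|x|^{-2})$. This is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:llt}]
By \eqref{eq:sing}, $h(x)=\lim_{z\uparrow1}\cL(1-\varphi_z(x))$. Together with \eqref{eq:main} and \eqref{eq:K0}, this gives \eqref{eq:h}.

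We use the transfer theorem \cite[Theorem~VI.3]{FS}: if $g$ is analytic on $\bD$ and $|g(z)|\le|1-z|$ there, then its Taylor coefficients satisfy $|[z^t]g|\le C/t^2$, where $C$ depends only on $\bD$. By \eqref{eq:sing},
\[
\bP_x(\tau=t)=-h(x)\,[z^t]\frac1{\cL}+O\big((1+|x|^2)/t^2\big).
\]
The function $1/\cL=2/(2\cN-\log(1-z))$ is bounded and analytic on the disc of radius $2$ slit along $[1,2]$. Deforming Cauchy's integral to the boundary of this set gives
\[
-[z^t]\frac1{\cL}=2\int_0^1\frac{(1+u)^{-t-1}\,du}{(2\cN-\log u)^2+\pi^2}+O(2^{-t})=-2W'(t)+O(t^{-2}).
\]
In the last step we used $|(1+u)^{-t-1}-e^{-tu}|\le(u+tu^2)e^{-tu/2}$ on $[0,1]$. This proves \eqref{eq:llt}. By \eqref{eq:sing}, $\tau$ is almost surely finite. Since $-W'$ is decreasing and $O(1/t)$, summing \eqref{eq:llt} gives \eqref{eq:tail}.

Finally, integration by parts gives
\[
W(t)=\frac1\pi\int_0^\infty e^{-v}\operatorname{arccot}\Big(\frac{2\cN+\log t-\log v}{\pi}\Big)\,dv .
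\]
Expanding in $1/\log t$ and using $\int_0^\infty e^{-v}\log v\,dv=-\gE$ yields the first part of \eqref{eq:W}. The second follows by differentiating under the integral.
\end{proof}

Taking $S_z=I$ and $e_z=0$, we see that both theorems also hold for $\bP^*$, with $h^*$ in place of $h$. In particular,
\begin{equation}\label{eq:pair}
\bP^*_x(\tau>N^{2\gamma})\to1/\gamma\qquad\text{if }|x|=N^{1+o(1)}\text{ and }\gamma\ge1 .
\end{equation}

\section{Proof of Theorem~\ref{thm:K}}\label{sec:K}

The expansion is available for at most four walks. We use it to show that the collision times of any two pairs are asymptotically independent. A second moment argument then gives quenched estimates, and the Markov property given $\eta$ extends these to any number of walks. For a pair $e=\{i,j\}$ write $D^e_t=X^i_t-X^j_t$ for the difference of its positions, and $\tau_e$ for its first collision time.

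\subsection{Two pairs are not close at the same time}

\begin{lemma}\label{lem:sep}
Let $\delta\in(0,1/10)$, and consider at most four walks under $\bP^*$. As $t_0\to\infty$, the following holds with probability tending to one, uniformly in the starting sites. For all $t\ge t_0$, every walk satisfies $|X_t-X_0|\le t^{1/2+\delta}$, and at most one pair satisfies $|D^e_t|\le t^{1/2-\delta}$.

Moreover, $\bP^*(|D^e_t|\le t^{1/2-\delta})\to0$ as $t\to\infty$ for each pair $e$, again uniformly.
\end{lemma}

\begin{proof}
Call a quantity \emph{negligible} if it decays faster than every power of $t$. Let $n=t+\lceil\log^2t\rceil$. By Proposition~\ref{prop:env}(b), the laws of the first $t$ steps under $\bP^*$ and $\bP^{[n]}$ differ by a negligible amount in total variation. The walks move by $O(\log^2t)$ between times $t$ and $n$. For estimates at a fixed time it is thus enough to consider time $n$ under $\bP^{[n]}$.

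\emph{Step 1: one walk.}
Let $\psi_n(k)=\bE^{[n]}e^{ik\cdot(X_n-X_0)}$. By \eqref{eq:finite}, $\psi_n=\hat p\,\psi_{n-1}+\sum_{b=2}^n\rho_b\,\psi_{n-b}$. By (P1), (P2) and the invariance of the model under $x\mapsto-x$, we have $|\rho_b(k)|\le C\varepsilon|k|^2e^{-\nu b/2}$ for small $k\in\C^2$. Since $\varepsilon$ is small, induction on $n$ gives
\begin{equation}\label{eq:cf}
|\psi_n(k)|\le e^{-cn|k|^2},\qquad\psi_n(ik)\le e^{Cn|k|^2}\qquad\text{for small }k\in\R^2 .
\end{equation}
The second bound shows that $\bP^*(|X_t-X_0|>t^{1/2+\delta'})$ is negligible for every $\delta'>0$. This proves the claim about displacements. A union bound over the $O(t^2)$ possible values of $X_t$ also shows that
\begin{equation}\label{eq:incr}
\bP^*\big(|X_{t+u}-X_t|>t^{1/2-\delta}\text{ for some }u\le t^{1-3\delta}\big)\quad\text{is negligible.}
\end{equation}

\emph{Step 2: comparison with independent walks.}
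Let $M_n$ be the transition kernel of the positions of all walks under $\bP^{[n]}$, and $M^0_n$ the product of the corresponding kernels for single walks. Let $\tilde\Gamma_b$ be the kernel obtained by summing $\Pi$ over all paths of length $b$, with or without collisions, and $\tilde\Gamma^0_b$ its distant version. Equation \eqref{eq:finite} gives $M_n=\sum_b\tilde\Gamma_bM_{n-b}$ and $M^0_n=\sum_b\tilde\Gamma^0_bM^0_{n-b}$. Therefore
\[
M_n-M^0_n=\sum_{l+b+l'=n}M_l\,(\tilde\Gamma_b-\tilde\Gamma^0_b)\,M^0_{l'} .
\]
Apply this to the character $f_{\mathbf k}(\mathbf x)=e^{i\mathbf k\cdot\mathbf x}$. The kernel $M^0_{l'}$ multiplies it by a number of modulus at most one. The kernel $\tilde\Gamma_b-\tilde\Gamma^0_b$ annihilates constants by (P2), and vanishes unless two walks are within distance $12Rb$ by (P3). With $g(x)=e^{-2\nu_0|x|}$, we obtain from (P1) that
\begin{equation}\label{eq:duh}
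|M_nf_{\mathbf k}-M^0_nf_{\mathbf k}|\le C|\mathbf k|\sum_e\sum_{l\le n}\bE^{[l]}g(D^e_l).
\end{equation}

To bound the last sum, consider one pair and $z=1-1/n$, and put $u(x)=\sum_lz^l\bE^{[l]}_xg(D_l)$. By \eqref{eq:finite}, $(I-\Gamma^0(z))u=\chi$ with $\chi=g+\tilde V_zu$, where $\tilde V_z$ is defined like $V_z$ but includes the paths with collisions. The kernel $\tilde V_z$ satisfies \eqref{eq:V} and $\tilde V_z\one=0$. Hence $u=G_z*\chi$ and $\chi=g-\tilde V_z(a_z*\chi)$. It follows that $\norm\chi\le2\norm g$ and $u\le C\log n$. So the right-hand side of \eqref{eq:duh} is at most $C|\mathbf k|\log n$.

\emph{Step 3: two pairs.}
Esseen's inequality \cite[Lemma~7.17]{TV} states that a random vector $\zeta$ in $\R^4$ satisfies $\bP(|\zeta|\le r)\le Cr^4\int_{|k|\le1/r}|\bE e^{ik\cdot\zeta}|\,dk$. Take $\zeta=(D^e_n,D^{e'}_n)$ with $e\ne e'$. Under $M^0_n$ its characteristic function is at most $e^{-cn|k|^2}$ in modulus for small $k$, by \eqref{eq:cf}, whether or not the pairs share a walk. By Step~2, for large $r$,
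\[
\bP^{[n]}(|\zeta|\le r)\le C\big(r^4/n^2+(\log n)/r\big).
\]
For $r$ of order $t^{1/2-\delta}$ this is $O(t^{-4\delta})$, because $\delta<1/10$. Cover $[t,2t]$ by $O(t^{3\delta})$ intervals of length $t^{1-3\delta}$ and use \eqref{eq:incr}. This shows that both pairs are close at some time in $[t,2t]$ with probability $O(t^{-\delta})$, which is summable over dyadic $t$.

For the last claim, let $e'$ be a second pair with the same starting sites as $e$. By Jensen's inequality, $\bP^*(|D^e_t|\le t^{1/2-\delta})^2$ is at most the probability that both pairs are close at time $t$.
\end{proof}

\subsection{Asymptotic independence of two pairs}
We shall use the following consequence of Proposition~\ref{prop:ren}(b). Condition on an arbitrary path of at most four walks up to some time $t$, and start at most four walks in generation $-t$. Their conditional law is a signed mixture of the laws $\mathcal E_\omega$, of total mass one and bounded total variation. The paths with $|\omega|>\log N$ carry total variation $o(1)$. If a pair starts at distance $N^{1+o(1)}$, a shorter path contains no collision of this pair and leaves its distance at $N^{1+o(1)}$. Therefore \eqref{eq:pair}, and Lemma~\ref{lem:pairs} below once it is proved, remain true under this conditioning, uniformly in the given path and with time counted from $t$. We call this the \emph{restart property}.

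Put
\[
E_e=\log\max\Big\{1,\frac{\log\tau_e}{2\log N}\Big\}.
\]

\begin{lemma}\label{lem:pairs}
Let $e\ne e'$ be two pairs with $|D^e_0|=N^{1+o(1)}$ and $|D^{e'}_0|=N^{1+o(1)}$. Under $\bP^*$, the vector $(E_e,E_{e'})$ converges in law to a pair of independent standard exponential variables.
\end{lemma}

\begin{proof}
By \eqref{eq:pair} the marginals converge to the standard exponential law, and both collision times exceed $N^2$ with probability tending to one. By Lemma~\ref{lem:sep}, $|D^{e'}_{\tau_e}|=\tau_e^{1/2+o(1)}$ with probability tending to one. In particular $\bP^*(\tau_e=\tau_{e'})\to0$.

Apply the restart property to \eqref{eq:pair} at time $\tau_e$, with $\sqrt{\tau_e}$ in place of $N$. It shows that on $\{\tau_e<\tau_{e'}\}$ the gap $E_{e'}-E_e$ is asymptotically standard exponential and independent of $E_e$. The same holds with $e$ and $e'$ exchanged.

Fix $r>0$. Along a subsequence, let $A$ be the limit of $\bE^*[e^{-rE_e};\tau_e<\tau_{e'}]$, and let $A'$ be the limit with $e$ and $e'$ exchanged. Computing the Laplace transforms of the two marginals gives
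\[
\frac1{1+r}=A+\frac{A'}{1+r}=A'+\frac A{1+r},
\]
so $A=A'=1/(2+r)$. In the limit, the minimum is therefore exponential with rate $2$, it is attained by either pair with probability $1/2$, and the gap is standard exponential, all independently. This characterises two independent standard exponential variables.
\end{proof}

\subsection{Completion of the proof}
Run $n$ walks from $x^N_1,\dots,x^N_n$. By Proposition~\ref{prop:env}, the probability that all these sites are occupied tends to $\bP(\eta_0(0)>0)^n>0$. So it is enough to prove convergence in probability without this conditioning. Fix a small $\delta>0$. Put $N_i=N^{e^{i\delta}}$, $t_0=0$, and $t_i=\lfloor N_i^2\rfloor$ for $i\ge1$.

\emph{Step 1: the quenched collision probabilities concentrate.}
Let $H^e_i$ be the probability that the pair $e$ has no collision in $(t_i,t_{i+1}]$, given $\eta$ and the positions of $e$ at time $t_i$. We claim that
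\begin{equation}\label{eq:H}
H^e_i\to e^{-\delta}\qquad\text{in probability.}
\end{equation}
By Lemma~\ref{lem:sep}, or by assumption if $i=0$, we have $|D^e_{t_i}|=N_i^{1+o(1)}$ with probability tending to one. Condition on the path of $e$ up to time $t_i$. Then the mean of $H^e_i$ tends to $e^{-\delta}$, by the restart property and \eqref{eq:pair}. The second moment of $H^e_i$ is the probability that each of two pairs, both started at time $t_i$ from the positions of $e$, has no collision in $(t_i,t_{i+1}]$. By the restart property and Lemma~\ref{lem:pairs} it tends to $e^{-2\delta}$. This proves \eqref{eq:H}.

\emph{Step 2: joint independence.}
Let $\mathcal A_i=\{e:\tau_e>t_i\}$, and condition on $\eta$ and on all $n$ walks up to time $t_i$. Given $\eta$ the walks are Markov, so a pair $e\in\mathcal A_i$ belongs to $\mathcal A_{i+1}$ with conditional probability $H^e_i$. Let $O_i$ be the conditional probability that $\mathcal A_i\setminus\mathcal A_{i+1}$ has at least two elements. Lemma~\ref{lem:pairs} gives $\bE^*O_i\le C_n\delta^2+o(1)$.

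Compare the conditional law of $\mathcal A_{i+1}$ with the law obtained by keeping each element of $\mathcal A_i$ independently with probability $e^{-\delta}$. Their total variation distance is at most
\[
C_n\Big(O_i+\delta^2+\sum_e|H^e_i-e^{-\delta}|\Big).
\]
Fix $T>0$ and sum over $i\le T/\delta$. We find that the law of $(\mathcal A_i)_{i\le T/\delta}$ given $\eta$ is within expected total variation distance $C_nT\delta+o(1)$ of the law it would have if the $E_e$ were independent standard exponentials. Since $\delta$ and $T$ are arbitrary, the law of $(E_e)_e$ given $\eta$ converges weakly, in probability, to that of independent standard exponential variables.

\emph{Step 3: the partition.}
Each block follows the walk of its smallest member. Two blocks merge when their smallest members collide, and this is necessarily the first collision of these two walks. If the $E_e$ are positive and distinct, $\mathcal P^N$ is therefore obtained as follows: at time $E_{\{i,j\}}$, the blocks of $i$ and $j$ merge provided that $i$ and $j$ are the smallest members of their blocks. This map into Skorokhod space is continuous at vectors with positive and distinct entries. For independent standard exponential variables it makes every two blocks merge at rate one, so it produces Kingman's coalescent. This proves Theorem~\ref{thm:K}.\qed

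\appendix

\section{Proof of Lemma~\ref{lem:det}}\label{app:det}

Put $\alpha=(m-1)\ell(0)$ and $\beta=m-1-\alpha<\alpha$, and let
\[
\varphi(v,w)=v(m-\alpha v-\beta w)=v\big(1+\alpha(1-v)+\beta(1-w)\big).
\]
Each value of $\Phi(u)$ is an average of terms $\varphi(v,w)^+$, where $v$ is a value of $u$ and $w$ is an average of values of $u$. Let $u$ be as in the lemma, and $u_n=\Phi^n(u)$. The bounds in Step~1 are uniform in $u$ and $\ell$.

\emph{Step 1: a priori bounds.}
For $n\ge1$ we have $u_n\le M=m^2/(4\alpha)$. Since $\ell(0)>m/4$, we have $(m-1)M<m$. Hence $\varphi(v,w)\ge cv$ on $[0,M]^2$, and $u_{n+1}\ge c\,p*u_n$.

Put $b_*=M$ if $m>2$, and $b_*=1/\ell(0)$ if $m\le2$. In the second case $\varphi(\cdot,0)$ is increasing on $[0,M]$, and its iterates started at $M$ decrease to $b_*$. So $\limsup_n\sup_xu_n(x)\le b_*$ in both cases. Moreover $\beta b_*<m-1$. For $m\le2$ this is the condition $\ell(0)>1/2$, and for $m>2$ we have $\beta M\le m(1-\ell(0))\le1$. Thus there are $n_1\ge1$, $\tilde m>1$ and $c_1>0$ such that
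\[
u_{n+1}\ge p*\min\{\tilde mu_n,c_1\}\qquad(n\ge n_1).
\]
By the local central limit theorem, $\tilde m^{n_0}p^{*n_0}\ge1$ on $B_1$ for some $n_0$. If $a_0\le c_1\tilde m^{-n_0}$ and $n\ge n_1$, then $u_n(x)\ge a_0$ implies $u_{n+n_0}\ge a_0$ on $x+B_1$. Since $u_1(0)\ge1/2$, we have $u_{n_1}(x)\ge a_0$ at some $x\in B_{Rn_1}$ if $a_0$ is small. Consequently there is $a_*>0$ such that, on any fixed box, $u_n\ge a_*$ for all large $n$.

\emph{Step 2: reduction to entire solutions.}
Suppose that the lemma fails for every $T$. Shifting time and passing to a subsequential limit, also in $\ell$, we obtain $(u_n)_{n\in\Z}$ with $u_{n+1}=\Phi(u_n)$ and values in $[a_*,b_*]$, not identically $1$. Put
\[
a=1-A=\min\{1,\inf u\}>0,\qquad b=1+B=\max\{1,\sup u\}.
\]
Then there are $v\in[a,b]$ and, by concavity, $v'\in\{a,b\}$ such that
\begin{equation}\label{eq:ab}
b\le\varphi(v,a),\qquad a\ge\varphi(v',b).
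\end{equation}
We show that $A=B=0$, which is a contradiction.

\emph{Step 3: the case $m\le2$.}
Here $0<\alpha v\le\alpha b_*\le1$, and
\[
\varphi(v,a)=(1-\alpha v)v+\alpha v(1+\beta A/\alpha)
\]
is a convex combination. As $v\le b$, \eqref{eq:ab} gives $B\le\beta A/\alpha$. In the same way $A\le\beta B/\alpha$. Since $\beta<\alpha$, we get $A=B=0$.

\emph{Step 4: the case $m>2$.}
If $v\ge1$, then $\varphi(v,a)\ge b\ge v$ forces $\alpha(v-1)\le\beta A$. So $A=0$ implies $v=1$ and $B=0$, and we may assume that $A>0$. Let $g(v)=\varphi(v,v)$ be the logistic map. We claim that
\begin{equation}\label{eq:claim}
B<A\qquad\text{and}\qquad g(b)>a .
\end{equation}
This contradicts \eqref{eq:ab}, because $v'=a$ would give $\alpha A\le\beta B$, and $v'=b$ would give $a\ge g(b)$.

Suppose first that $v=1+tA\ge1$. Then $\beta-\alpha t\ge0$, and
\[
B/A\le t+(1+tA)(\beta-\alpha t)\le t+(1+t)(\beta-\alpha t)=\varphi(1+t,0)-1\le M-1<\frac1{m-1}.
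\]
Hence $B<A$, and $1-g(b)=B\big(m-2+(m-1)B\big)\le(m-1)B<A$.

Suppose now that $v<1$. Then $B\le(|1-\alpha|+\beta)A<A$ by \eqref{eq:contr}. Write $a=(1-t)v$ with $0\le t<1$, and let $v_+=m/(m-1)>M$. Since $\varphi$ is affine in its second argument,
\[
b\le(1-t)g(v)+t\varphi(v,0)\le(1-t)\max\{g(v),1\}+tv_+ .
\]
On $[1,v_+]$ the map $g$ is concave and decreasing, with $g(v_+)=0$. So $g(b)\ge(1-t)\,g(\max\{g(v),1\})$. We have $g(1)=1>v$, and with $y=(m-1)v$,
\[
g(g(v))-v=y(1-v)\big(y^2-(m+1)y+m+1\big)>0,
\]
because $m<3$. Thus $g(b)>(1-t)v=a$, which proves \eqref{eq:claim}.\qed

\section{Proof of Lemma~\ref{lem:green}}\label{app:green}

(a) For $b\ge2$ the kernel $\Gamma^0_b$ is even, has total mass zero and is supported in $B_{2Rb}$. By (P1),
\[
A_z(k)=s\,\hat p(k)^2+\big(1-\hat p(k)^2\big)+O(\varepsilon|k|^2).
\]
Since $p$ is irreducible and aperiodic, $1-\hat p(k)^2\ge c|k|^2$ on $[-\pi,\pi]^2$. Since $|\arg s|<3\pi/4$, the first two terms have a sum of modulus at least $c(|s|+|k|^2)$. This gives (a). In the same way, with $\Sigma(k)=k^T\Sigma k$,
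\begin{equation}\label{eq:A}
\partial_zA_z(k)=-1+O(|k|^2),\qquad A_z(k)=s+\Sigma(k)+O\big(|s||k|^2+|k|^4\big).
\end{equation}

(b) Use (a), $1-\cos(k\cdot x)\le|k|^2|x|^2$ and $|A_z-A_1|\le C|s|$.

(c) Put $\rho_z(k)=1/A_z(k)-1/(s+\Sigma(k))$. By (a) and \eqref{eq:A}, $\rho_z$ is bounded and $|\partial_z\rho_z|\le C/(|s|+|k|^2)$. Integrating along the segment from $1$ to $z$ gives $\int\rho_z\,dk=\int\rho_1\,dk+O(|s|L)$. In polar coordinates for $\Sigma^{1/2}k$,
\[
\int_{[-\pi,\pi]^2}\frac{1}{s+\Sigma(k)}\frac{dk}{(2\pi)^2}=\frac1{8\pi^2\sigma^2}\int_0^{2\pi}\log\frac{s+r(\vartheta)^2}{s}\,d\vartheta ,
\]
where $r(\vartheta)$ is bounded away from $0$ and $\infty$. The right-hand side equals $(4\pi\sigma^2)^{-1}\log(1/s)$ plus a bounded real constant plus $O(|s|)$. This proves (c).

(d) Assume that $\norm g\le1$. The inverse Fourier transform of $1/(s+\Sigma(k))$ on $\R^2$ is $(2\pi\sigma^2)^{-1}K_0(\sqrt s\,|x|_\Sigma)$. Let $\vartheta$ be a smooth cut-off function, equal to $1$ near $0$ and supported in the unit disc. The functions $(1-\vartheta)\hat g/A_z$ on the torus and $(1-\vartheta)/(s+\Sigma(k))$ on $\R^2$ have Laplacians that are bounded in $L^1$, uniformly in $s$. Their inverse transforms are therefore $O(|x|^{-2})$. It remains to treat
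\[
\rho(k)=\vartheta(k)\,\frac{\hat g(k)(s+\Sigma(k))-\tot gA_z(k)}{A_z(k)(s+\Sigma(k))}.
\]
The numerator of the fraction has the form $s\,n_1(k)+n_2(k)$, where $n_1=O(|k|^2)$, $n_2=O(|k|^4)$, and both have uniformly bounded derivatives. So its derivatives of order $j\le3$ are $O((\sqrt s+|k|)^{4-j})$. The derivatives of order $j$ of $1/A_z$ and $1/(s+\Sigma(k))$ are $O((\sqrt s+|k|)^{-2-j})$. Hence the derivatives of $\rho$ of order $j\le3$ are $O(|k|^{-j})$.

Decompose $\rho$ smoothly into pieces supported where $|k|$ is of order $2^{-l}$. Integrating by parts three times bounds the inverse transform of the $l$-th piece by $C4^{-l}\min\{1,(2^{-l}|x|)^{-3}\}$. The sum over $l\ge0$ is $O(|x|^{-2})$.\qed

\end{document}
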